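# Recurrence and Natural Boundaries for the Degree Sequences of Monomial Mappings

Claude

*Autonomous unpublished manuscript*

## §1. Introduction.

Fix $k\ge2$ and an integer $k\times k$ matrix $A=(a_{ij})$ with $\det A\ne0$. Let $f_A$ be the rational self-map of $\mathbf P^k$ whose $i$-th affine coordinate is $\prod_j x_j^{a_{ij}}$. For $1\le p\le k-1$, write $d_p^{(n)}$ for the degree in codimension $p$ of the $n$-th iterate of $f_A$, and put
$$F_p(z)=\sum_{n\ge0}d_p^{(n)}z^n .$$
We call a sequence *recurrent* if it satisfies a linear recurrence with constant coefficients for all large $n$. Thus $\{d_p^{(n)}\}$ is recurrent exactly when $F_p$ is rational. We call $\lambda\in\mathbf C^*$ *essentially real* if $\bar\lambda/\lambda$ is a root of unity.

Hasselblatt and Propp [HP] found a birational $f_A$ for which $\{d_1^{(n)}\}$ is not recurrent. Bedford and Kim [BK, Theorem 1.1] proved that $\{d_1^{(n)}\}$ is recurrent when all eigenvalues of modulus $\ge1$ are essentially real. They also proved that it is not recurrent when the spectral radius is attained only by a simple conjugate pair which is not essentially real. The related problem of finding algebraically stable toric models is studied in [F], [JW] and [LW].

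For general $p$, order the eigenvalues so that $|\lambda_1|\ge\dots\ge|\lambda_k|$. Lin and Wulcan [LW] showed that $\{d_p^{(n)}\}$ is not recurrent if
$$|\lambda_{p-1}|>|\lambda_p|=|\lambda_{p+1}|>|\lambda_{p+2}|\quad\text{and}\quad\lambda_p/\lambda_{p+1}\text{ is not a root of unity},\tag{1.1}$$
and they raised the question of removing the two strict inequalities. Under the same hypothesis, Nguyen [N] showed that the circle of convergence is a natural boundary for $F_p$. For $k=2$ this gives a dichotomy between rationality and a natural boundary, and [N, Remark 1.1] asks whether there is such a dichotomy in general. When $|\lambda_p|>|\lambda_{p+1}|$, the series $F_p$ continues meromorphically past its circle of convergence; see [FW], and [H] for general rational maps.

Here we replace both halves of the Bedford–Kim theorem by optimal conditions, and we prove a dichotomy for all $A$, $k$ and $p$. Call an eigenvalue of a matrix *leading* if it has maximal modulus and has a Jordan block of the largest size that occurs at this modulus. We consider three conditions on a nonsingular integer matrix.

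- **(R)** For each irreducible factor over $\mathbf Q$ of the characteristic polynomial, the roots of largest modulus of that factor are essentially real.
- **(N)** No leading eigenvalue is essentially real.
- **(C)** The matrix is diagonalizable over $\mathbf C$, its eigenvalues all have the same modulus, and they are not all essentially real.

By a *conjugate* of $A$ we mean $gAg^{-1}$ with $g\in GL(k,\mathbf Z)$. This corresponds to a monomial change of coordinates.

**Theorem 1.1.** *The sequence $\{d_1^{(n)}\}$ is recurrent for every conjugate of $A$ if and only if $A$ satisfies (R). It is recurrent for no conjugate of $A$ if and only if $A$ satisfies (N) or (C). If the characteristic polynomial of $A$ is irreducible, then $\{d_1^{(n)}\}$ is recurrent if and only if $\lambda_1$ is essentially real.*

Each irreducible factor has a root of modulus $\ge1$, so the first hypothesis of [BK] is a special case of (R). The second is a special case of (N). When (R), (N) and (C) all fail, both behaviors occur in the conjugacy class of $A$. So no condition on eigenvalues or Jordan blocks can decide any further case.

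**Theorem 1.2.** *If $\Lambda^pA$ satisfies (R), then $\{d_p^{(n)}\}$ is recurrent. If $\Lambda^pA$ satisfies (N), or if $A$ satisfies (C), then the circle of convergence of $F_p$ is a natural boundary. If the characteristic polynomial of $\Lambda^pA$ is a power of an irreducible polynomial, then $\{d_p^{(n)}\}$ is recurrent if and only if $\lambda_1\cdots\lambda_p$ is essentially real.*

Hypothesis (1.1) implies (N) for $\Lambda^pA$. The last assertion applies to every $p$ when the characteristic polynomial of $A$ has Galois group $S_k$. The next theorem needs no hypothesis on $A$.

**Theorem 1.3.** *Either $F_p$ is rational, or there is an eigenvalue $\mu$ of $\Lambda^pA$ such that $F_p$ is the sum of a rational function and a function holomorphic in $|z|<1/|\mu|$ with natural boundary $|z|=1/|\mu|$. In particular, if $\{d_p^{(n)}\}$ satisfies a linear recurrence with polynomial coefficients, then it satisfies one with constant coefficients.*

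This answers the question in [N]. The boundary can lie outside the circle of convergence (Example 2). We also show that the non-recurrence theorem of [LW] becomes false without the strict inequalities in (1.1) (Example 1). Our last result was proved for $k=2$ in [N, Theorem D], in answer to a question of Bell.

**Theorem 1.4.** *Suppose that $A$ is diagonalizable over $\mathbf C$, or that $\Lambda^pA$ satisfies (N). If $F_p$ is not rational, then for all but finitely many primes $\ell$ its reduction modulo $\ell$ is transcendental over $\mathbf F_\ell(z)$.*

We prove Theorems 1.2–1.4 for the degrees with respect to any ample divisor on any projective toric variety. Recurrences are produced in §2, the dichotomy is proved in §3, and the obstructions to recurrence are given in §4.

## §2. Monomial mappings: recurrent degree sequences.

Let $P\subset\mathbf R^k$ be a lattice polytope with nonempty interior. For $g\in GL(k,\mathbf R)$ and $0\le i\le k$, define the mixed volume
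$$D_i(g)=k!\,V(g^TP[i],P[k-i]).$$
It is continuous in $g$ and positively homogeneous of degree $i$. On the polarized toric variety defined by $P$ we have $d_p^{(n)}=D_p(A^n)$, by [FW, Proposition 4.1]. We abbreviate this number to $d_n$.

If $h$ is the support function of $P$, then (see [S, Chapter 5])
$$D_1(g)=\sum_j h(gv_j),\tag{2.1}$$
where the $v_j$ are suitably scaled outer normals to the facets of $P$. For $\mathbf P^k$, the polytope is the standard simplex, and
$$h(y)=\max(0,y_1,\dots,y_k),\qquad v_0=(1,\dots,1),\qquad v_j=-e_j\quad(1\le j\le k).$$
The polytope $P$ is arbitrary except in Propositions 2.4 and 4.4 and in the examples. The following lemma is known; compare [FW] and [LW].

**Lemma 2.1.** *There is a finite set $\mathcal L$ of linear functionals on $\operatorname{End}(\Lambda^p\mathbf R^k)$, with rational coefficients, such that for each $g$ we have $D_p(g)=L(\Lambda^pg)$ for some $L\in\mathcal L$. Further, $D_p(g)\ge c\|\Lambda^pg\|$ for a constant $c>0$.*

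*Proof.* By Betke's formula [Be], $\binom kpV(g^TP[p],P[k-p])$ is the sum of $\operatorname{vol}(g^TF+F')$ over a certain set of pairs of faces $F,F'$ of $P$ of dimensions $p$ and $k-p$. Each summand equals $|(\Lambda^pg^T)\omega_F\wedge\omega_{F'}|$, where the volume multivectors $\omega_F,\omega_{F'}$ are rational. There are finitely many choices for the set of pairs and for the signs.

For the lower bound, $P$ contains a small cube with edges parallel to the axes, and mixed volumes are monotone. For such a cube the mixed volume is a positive constant times the sum of the absolute values of the $p\times p$ minors of $g$. ∎

We now separate the rotation in $A$ from its growth. Write $A=KB$, where $K$ acts as the scalar $\lambda/|\lambda|$ on the generalized eigenspace of each eigenvalue $\lambda$. The matrices $K$ and $B$ are real and commute. The eigenvalues of $B$ are positive, so $B^t$ is defined for real $t$.

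The closure $G$ of $\{K^n:n\in\mathbf Z\}$ is a compact abelian Lie group. Its components are $G_\nu=K^\nu G_0$ for $0\le\nu<\tau$, where $G_0$ is a torus, possibly trivial. The sequence $(K^n)_{n\ge0}$ is equidistributed in $G$. Along an infinite arithmetic progression whose difference is a multiple of $\tau$, it is dense in a component.

A *trigonometric polynomial* is a linear combination of characters of $G$. It is real analytic, so on each component it either vanishes identically or has a zero set of Haar measure zero.

Let $\mu$ be an eigenvalue of $\Lambda^pA$, and let $m_\mu$ be the size of its largest Jordan block. On the generalized eigenspace of $\mu$, the group $G$ acts by a character $\chi_\mu$ with $\chi_\mu(K)=\mu/|\mu|$. On that space we have
$$\Lambda^p(xB^t)=\chi_\mu(x)|\mu|^t\sum_{j<m_\mu}\binom tj(\mu^{-1}\Lambda^pA-I)^j,\qquad x\in G.\tag{2.2}$$
A character of finite order is trivial on $G_0$. Hence $\mu$ is essentially real if and only if $\mu^\tau>0$, and no quotient of two distinct numbers $\mu^\tau$ is a root of unity.

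Let $\mathcal E$ be the set of functions on $G\times\mathbf R$ which on each $G_\nu\times\mathbf R$ are linear combinations, with algebraic coefficients, of the functions
$$t^j|\mu|^t\chi_\mu(x),\qquad 0\le j<m_\mu .$$
For $E\in\mathcal E$ we put $E[n]=E(K^n,n)$. This is a recurrent sequence. On $G_\nu\times\mathbf R$ there is a unique expansion
$$E(x,t)=\sum_{r,j}r^tt^j\,T_{r,j}(x)$$
with trigonometric polynomials $T_{r,j}$. Take the lexicographically largest $(r,j)$ with $T_{r,j}\not\equiv0$ on $G_\nu$. We call $r$ the *rate* and $T_{r,j}$ the *top coefficient* of $E$ on $G_\nu$. The zero function has rate $0$.

Eigenvalues with the same value of $\alpha=\mu^\tau$ have proportional characters on $G_\nu$. Choosing one eigenvalue $\mu_\alpha$ for each $\alpha$, we may therefore also write
$$E(x,t)=\sum_\alpha Q_\alpha(t)|\mu_\alpha|^t\chi_{\mu_\alpha}(x),\qquad E[\nu+\tau n]=\sum_\alpha Q_\alpha(\nu+\tau n)\mu_\alpha^\nu\,\alpha^n,\tag{2.3}$$
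where the $Q_\alpha$ are polynomials with algebraic coefficients.

As in [HP] and [BK], we ask which functional computes $d_n$. By (2.2), the functions $L(\Lambda^p(xB^t))$ with $L\in\mathcal L$ belong to $\mathcal E$. Let $\mathcal F_\nu$ be the finite set of their restrictions to $G_\nu\times\mathbf R$. On $G_\nu$, let $T$ be the product of the top coefficients of all differences of two distinct members of $\mathcal F_\nu$; an empty product is $1$. The zero set $Z\subset G$ of $T$ is closed and has measure zero.

**Lemma 2.2.** *For each $x\in G_\nu\setminus Z$ there is a unique $E^x\in\mathcal F_\nu$ such that $D_p(yB^t)=E^x(y,t)$ on a set $\Omega\times[t_0,\infty)$, with $\Omega$ a neighborhood of $x$. The map $x\mapsto E^x$ is locally constant.*

*Proof.* Choose $\Omega$ connected, with closure in $G_\nu\setminus Z$. The top coefficients of the differences are bounded away from zero on $\Omega$. So for large $t_0$, no two members of $\mathcal F_\nu$ agree at any point of $\Omega\times[t_0,\infty)$. By Lemma 2.1, the closed sets $\{D_p(yB^t)=E(y,t)\}$, $E\in\mathcal F_\nu$, partition this connected set. One of them is therefore the whole set, and the assertions follow. ∎

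In particular,
$$\text{if } n_i\to\infty \text{ and } K^{n_i}\to x\notin Z,\ \text{ then } d_{n_i}=E^x[n_i]\text{ for large } i.\tag{2.4}$$
Let $S$ be the set of $n\ge0$ for which $K^n\in Z$ or $d_n\ne E^{K^n}[n]$. If $Y\subset G\setminus Z$ is compact, then only finitely many $n\in S$ have $K^n\in Y$. The interior of $Y$ can have measure arbitrarily close to $1$, so equidistribution shows that **$S$ has density zero**.

**Theorem 2.3.** *If $\Lambda^pA$ satisfies (R), then $\{d_n\}$ is recurrent.*

*Proof.* Let $E$ be a difference of two distinct members of $\mathcal F_\nu$. The numbers $E[\nu+\tau n]$ are rational, so in (2.3) the set of $\alpha$ with $Q_\alpha\ne0$ is stable under Galois conjugation. Let $\alpha$ have largest modulus in this set. Then $\mu_\alpha$ has largest modulus among its Galois conjugates. By (R) it is essentially real, so $\alpha>0$.

Hence there is only one such $\alpha$, and the top coefficient of $E$ is a nonzero multiple of a character. It follows that $Z=\emptyset$. Thus $S$ is finite and $E^x$ is constant on each component. So there is an $E'\in\mathcal E$ with $d_n=E'[n]$ for large $n$. ∎

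**Proposition 2.4.** *If $A$ satisfies neither (N) nor (C), then some conjugate of $A$ has a recurrent sequence $\{d_1^{(n)}\}$ on $\mathbf P^k$.*

*Proof.* The plan is to enlarge, by conjugation, the part of the dominant term of $A^n$ which is periodic in $n$.

Let $r$ be the spectral radius, and let $m$ be the size of the largest Jordan block at modulus $r$. The limit $M=\lim B^n/(n^{m-1}r^n)$ exists. Its restriction to a generalized eigenspace of $A$ is nonzero exactly when the eigenvalue is leading.

Write $\mathbf R^k=W'\oplus W''$ as a sum of $A$-invariant subspaces, where $W''$ belongs to the leading eigenvalues which are not essentially real and $W'$ belongs to all other eigenvalues. Decompose $M=M'+M''$ accordingly, and put $M_\nu=K^\nu M'$. For $n\equiv\nu\pmod\tau$ we have
$$\frac{A^n}{n^{m-1}r^n}=M_\nu+K^nM''+o(1).\tag{2.5}$$
Since (N) fails, $M'\ne0$.

Suppose that $M'$ is invertible on $W'$. Then every eigenvalue is leading, and $m=1$ because $M$ is nilpotent for $m>1$. Since (C) fails, all eigenvalues are essentially real, and Theorem 2.3 applies.

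Otherwise each $M_\nu|W'$ is nonzero and singular, so it is not a scalar. Choose a nonzero $u\in W'$ which is an eigenvector of no $M_\nu$. Then choose a linear form $\eta$ which vanishes on $\mathbf Ru\oplus W''$ and has $\eta(M_\nu u)\ne0$ for all $\nu$. Put $Uy=\eta(y)u$ and $H_s=I+sU$. Since $U^2=0$, the $H_s$ form a one-parameter unipotent group. They commute with $K^nM''$, and $UM_\nu U=\eta(M_\nu u)U$. So as $s\to\infty$,
$$s^{-2}H_s(M_\nu+K^nM'')H_s^{-1}\longrightarrow-\eta(M_\nu u)\,U\quad\text{uniformly in } n.\tag{2.6}$$

By a theorem of Margulis [M], an orbit of a one-parameter unipotent group in $SL(k,\mathbf R)/SL(k,\mathbf Z)$ does not tend to infinity as $s\to+\infty$. Hence there are $s_i\to\infty$ and $g_i\in SL(k,\mathbf Z)$ such that $g_iH_{s_i}^{-1}$ converges to some $b\in SL(k,\mathbf R)$. We may multiply $b$ and all the $g_i$ on the left by a fixed element of $SL(k,\mathbf Z)$. This group is Zariski dense in $SL_k$. So we may assume that $\eta(b^{-1}v_j)\ne0$ for all $j$, and that the coordinates of $bu$ are distinct and nonzero. Then $h$ is linear near each of the vectors
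$$y_{\nu,j}=-\eta(M_\nu u)\,\eta(b^{-1}v_j)\,bu .$$

Fix a large $i$ and put $\tilde A=g_iAg_i^{-1}$. By (2.5) and (2.6), for all large $n\equiv\nu\pmod\tau$ the vector $\tilde A^nv_j/(s_i^2n^{m-1}r^n)$ lies in a neighborhood of $y_{\nu,j}$ on which $h$ is linear. By (2.1), $D_1(\tilde A^n)$ is then a linear functional of $\tilde A^n$ which depends only on $\nu$. The Cayley–Hamilton theorem shows that it is recurrent on each residue class, and therefore recurrent. ∎

## §3. Monomial mappings: natural boundaries.

We use three classical results.

- **Skolem–Mahler–Lech** [EPSW, Chapter 2]. A recurrent sequence of complex numbers with infinitely many zeros vanishes on an infinite arithmetic progression.
- **Fabry's gap theorem** [R, Chapter 11]. Suppose that a power series has finite positive radius of convergence, and that the indices of its nonzero coefficients have density zero. Then its circle of convergence is a natural boundary.
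- **Evertse and van der Poorten–Schlickewei** (see [FH, Appendix] for a full proof). Let $u_n=\sum_iP_i(n)\alpha_i^n$, where the $P_i$ are nonzero polynomials with algebraic coefficients and the $\alpha_i$ are nonzero algebraic integers. Suppose that no $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity. Then $|u_n|^{1/n}\to\max|\alpha_i|$.

The last result is stated in [FH] for $\max|\alpha_i|>1$. The general case follows on multiplying $u_n$ by the $n$-th power of a large integer. Applied to (2.3), it gives
$$|E[n]|^{1/n}\longrightarrow\text{the rate of $E$ on $G_\nu$},\qquad n\to\infty,\ n\equiv\nu\ (\mathrm{mod}\ \tau).\tag{3.1}$$

**Lemma 3.1.** *For each $x\in G$, only finitely many $m\in\mathbf Z$ satisfy $xK^m\in Z$.*

*Proof.* The sequences $T(xK^m)$ and $T(xK^{-m})$, $m\ge0$, are recurrent. If one of them had infinitely many zeros, it would vanish on an infinite arithmetic progression. By density, $T$ would vanish on a whole component of $G$, which it does not. ∎

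The next proposition uses limits of shifted coefficient sequences, a method due to Agmon [A] and to Breuer and Simon [BS]. In the case of the circle, Nguyen [N] also derives a natural boundary from a jump in a derivative together with the Skolem–Mahler–Lech theorem. Here $G$ has any dimension, and the coefficients may be unbounded when $K^n$ comes close to $Z$.

**Proposition 3.2.** *Let $\varphi:G\setminus Z\to\mathbf C$ agree near each point with one of finitely many trigonometric polynomials. Suppose that on some component of $G$ it is not given by a single trigonometric polynomial. Let $c_n=O(n^\kappa)$ for some $\kappa\ge0$, and suppose that $c_{n_i}\to\varphi(x)$ whenever $n_i\to\infty$ and $K^{n_i}\to x\notin Z$. Then the unit circle is a natural boundary for $C(z)=\sum_{n\ge1}c_nz^n$.*

*Proof.* Suppose that $C$ continues holomorphically across an open arc $J$. Put $c_n=0$ for $n\le0$. For $\psi\in C_c^\infty(J)$ put $\psi_m=\int\psi(z)z^m\,d\sigma$, where $\sigma$ is normalized arc length. The $\psi_m$ decrease faster than any power of $|m|$. Integrating $\psi(z)z^{-n}C(rz)$ and letting $r\uparrow1$, we find
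$$\sum_{m\in\mathbf Z}\psi_mc_{n+m}=\int\psi(z)z^{-n}C(z)\,d\sigma\longrightarrow0\qquad(n\to\infty),\tag{3.2}$$
by the Riemann–Lebesgue lemma.

We will find a nonzero, finitely supported sequence $(\beta_m)$ with $\sum\psi_m\beta_m=0$ for all $\psi$. This is a contradiction, since the Laurent polynomial $\sum\beta_mz^m$ would vanish on $J$.

**Case 1: $\{c_n\}$ is unbounded.** Given $N$, choose $n$ to maximize $|c_n|(1+|n-N|)^{-\kappa-1}$. Then $|c_n|\ge|c_N|$, and
$$|c_{n+m}|\le(1+|m|)^{\kappa+1}|c_n|\qquad\text{for all } m\in\mathbf Z .$$
So there are indices $n_i\to\infty$ which satisfy this inequality and have $|c_{n_i}|\to\infty$. Pass to a subsequence such that $K^{n_i}\to x$ and $c_{n_i+m}/c_{n_i}\to\beta_m$ for every $m$. Then $\beta_0=1$.

If $xK^m\notin Z$, then $c_{n_i+m}$ has a finite limit, so $\beta_m=0$. By Lemma 3.1, $\beta$ is finitely supported. Dividing (3.2) by $c_{n_i}$ and using dominated convergence gives $\sum\psi_m\beta_m=0$.

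**Case 2: $\{c_n\}$ is bounded.** Call $x$ *good* if $xK^m\notin Z$ for all $m\in\mathbf Z$. Almost every $x$ is good. Taking $K^{n_i}\to x$ in (3.2), we obtain
$$\sum_m\psi_m\,\varphi(xK^m)=0\qquad\text{for good } x.\tag{3.3}$$
Choose a good point $x_0$ in the component named in the hypothesis, and let $\varphi=T_0$ near $x_0$, with $T_0$ a trigonometric polynomial. In that component there is a point $x_1\notin Z$ with $\varphi(x_1)\ne T_0(x_1)$. Write $x_1=x_0e^{\xi}$ with $\xi$ in the Lie algebra of $G$, and put
$$u_m(s)=\varphi(x_0e^{s\xi}K^m),\qquad s\in\mathbf R .$$

The analytic function $s\mapsto T(x_0e^{s\xi}K^m)$ is nonzero at $s=0$, so $u_m$ is defined off a closed discrete set. On each complementary interval it comes from one of our finitely many trigonometric polynomials. Hence all one-sided limits $u_m^{(i)}(s\pm)$ exist, and for each $i$ they are bounded uniformly in $m$ and $s$.

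Some derivative of $u_0$, possibly of order zero, has a jump. Otherwise its analytic pieces would continue one another, and we would have $u_0(1)=T_0(x_1)$. Let $q\ge0$ be the least order for which some $u_m^{(q)}$ has a jump, and let $s_0$ be a point where this happens. We claim that
$$\sum_m\psi_m\,u_m^{(i)}(s\pm)=0\qquad\text{for all } s\in\mathbf R \text{ and } 0\le i\le q .$$
For $i=0$ this follows from (3.3) by taking one-sided limits, since $x_0e^{s\xi}$ is good for all but countably many $s$. Suppose that it holds for some $i<q$. The functions $u_m^{(i)}$ extend continuously to $\mathbf R$ and are Lipschitz uniformly in $m$. By dominated convergence we may take one-sided derivatives term by term, which gives the claim for $i+1$.

Now put $\beta_m=u_m^{(q)}(s_0+)-u_m^{(q)}(s_0-)$. This sequence is nonzero, and $\sum\psi_m\beta_m=0$. We have $\beta_m=0$ unless $x_0e^{s_0\xi}K^m\in Z$, so it is finitely supported by Lemma 3.1. ∎

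**Theorem 3.3.** *There is an $E\in\mathcal E$ such that $b_n=d_n-E[n]$ has one of the following properties.*

*(i) $b_n=0$ for all large $n$.*

*(ii) $\rho=\limsup|b_n|^{1/n}$ is the modulus of an eigenvalue of $\Lambda^pA$, and $|z|=1/\rho$ is a natural boundary for $\sum b_nz^n$.*

*Proof.* Say that $E'\in\mathcal F_\nu$ *persists* if $d_n=E'[n]$ for infinitely many $n\equiv\nu\pmod\tau$. For each large $n$, the number $d_n$ is given by a persistent $E'$. Every $E^x$ persists, by (2.4).

For $E\in\mathcal E$ put $\rho(E)=\limsup|d_n-E[n]|^{1/n}$. By (3.1), this is the largest rate of $E'-E$, taken over all $\nu$ and all persistent $E'\in\mathcal F_\nu$. So $\rho(E)$ is $0$ or the modulus of an eigenvalue, and
$$d_n-E[n]=O(n^\kappa\rho(E)^n),\qquad\kappa=\tbinom kp .\tag{3.4}$$
Let $\rho$ be the minimum of $\rho(E)$ over $\mathcal E$. If $\rho=0$, then (i) holds. Assume that $\rho>0$.

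Let $E$ attain the minimum. Each $E^x-E$ has rate at most $\rho$. Let $\varphi_j(x)$ be the value at $x$ of the coefficient of $\rho^tt^j$ in $E^x-E$. Then $\varphi_j$ is defined on $G\setminus Z$, and it agrees near each point with one of finitely many trigonometric polynomials. If $\varphi_j\equiv0$, then by analyticity the coefficient of $\rho^tt^j$ vanishes identically in every $E^x-E$.

Let $j$ be the largest index with $\varphi_j\not\equiv0$, and put $j=-1$ if there is none. Among all $E$ attaining the minimum, choose one for which $j$ is least.

**Case 1: $j=-1$.** Every $E^x-E$ has rate less than $\rho$. So there is $\rho'<\rho$ with $b_n=O(\rho'^n)$ for $n\notin S$. It follows that $\sum_{n\in S}b_nz^n$ has radius of convergence $1/\rho$, while $\sum_{n\notin S}b_nz^n$ converges in a larger disk. Since $S$ has density zero, Fabry's theorem gives (ii).

**Case 2: $j\ge0$.** Suppose that on every component $\varphi_j$ were given by a single trigonometric polynomial. This polynomial would be the coefficient of $\rho^tt^j$ in $E^x-E$, for any $x\notin Z$ in the component. So $\rho^tt^j\varphi_j$ would extend to an element of $\mathcal E$. Adding this element to $E$ would not increase $\rho(E)$ and would lower $j$, contrary to our choice.

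Thus $\varphi=\varphi_j$ is as in Proposition 3.2. By (3.4) and (2.4), the numbers $c_n=b_n/(\rho^nn^j)$ satisfy the remaining hypotheses. So $C(z)=\sum c_nz^n$ has the unit circle as a natural boundary. Finally,
$$\Big(z\frac d{dz}\Big)^jC(z)=\sum_{n\ge1}b_n(z/\rho)^n .$$
If the right side continued across an arc, then so would $C$, by integration. This proves (ii). ∎

## §4. Monomial mappings: non-recurrent degree sequences.

The first obstruction is the positivity of degrees, which is also the obstruction used in [HP] and [BK].

**Lemma 4.1.** *Suppose that $\Lambda^pA$ satisfies (N) and has spectral radius $r$. Then there is no $E\in\mathcal E$ such that $d_n-E[n]=o(r^n)$ along a set of density one.*

*Proof.* Let $m$ be the size of the largest Jordan block of $\Lambda^pA$ at modulus $r$. By Lemma 2.1, $d_n\ge cn^{m-1}r^n$ for large $n$, with $c>0$.

On each residue class modulo $\tau$, the sequence $E[n]/(n^{m-1}r^n)$ differs by $o(1)$ from a linear combination of the sequences $(\mu/|\mu|)^n$ with $\mu$ leading. By (N), no such $\mu/|\mu|$ is a root of unity. So $E[n]/(n^{m-1}r^n)$ is bounded and has Cesàro mean zero. Its real part therefore cannot exceed $c/2$ on a set of density one. ∎

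**Proposition 4.2.** *If $A$ satisfies (C), then $\{d_n\}$ is not recurrent.*

*Proof.* Here $A=rK$ with $r>0$, and $G_0$ has positive dimension. Choose $\xi\ne0$ in its Lie algebra. This is a real matrix whose eigenvalues lie on the imaginary axis.

Suppose that $d_n=r^{pn}D_p(K^n)$ is recurrent. Then alternative (i) of Theorem 3.3 holds. By density and continuity, $D_p$ is a trigonometric polynomial on $G_0$. In particular $s\mapsto D_p(e^{s\xi})$ is smooth.

For $x\in G$ we have $D_0(x)=D_k(x)=\delta$, where $\delta=k!\operatorname{vol}P$. By the Alexandrov–Fenchel inequalities [S, Chapter 7], the sequence $\log D_i(x)$ is concave in $i$. Hence
$$D_p(x)/\delta\ \ge\ \big(D_1(x)/\delta\big)^{(k-p)/(k-1)}\ \ge\ 1 .$$
So the smooth function $D_p(e^{s\xi})$ has its minimum $\delta$ at $s=0$, and it equals $\delta+O(s^2)$. It follows that $D_1(e^{s\xi})=\delta+O(s^2)$.

Let $w_j$ be the maximum minus the minimum of the linear form $\langle\cdot,\xi v_j\rangle$ on the facet of $P$ with normal $v_j$. For small $s$,
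$$h(v_j+s\xi v_j)+h(v_j-s\xi v_j)=2h(v_j)+|s|w_j .$$
Since $h$ is Lipschitz, (2.1) gives
$$D_1(e^{s\xi})+D_1(e^{-s\xi})=2\delta+|s|\sum_jw_j+O(s^2).$$
Thus every $w_j$ is zero, which means that $\xi v_j\in\mathbf Rv_j$. As $\xi$ has no nonzero real eigenvalue, $\xi v_j=0$ for all $j$. The $v_j$ span $\mathbf R^k$, so $\xi=0$, a contradiction. ∎

The next lemma is a variant of theorems of Boyd [Bo] and Ferguson [Fe]. We include the standard short argument.

**Lemma 4.3.** *Let $\lambda$ and $\mu$ be Galois conjugate nonzero algebraic numbers with $|\lambda|=|\mu|$. If $\lambda$ is essentially real, then so is $\mu$.*

*Proof.* Let $\Gamma$ be the multiplicative group generated by the Galois conjugates of $\lambda$. Give $\Gamma\otimes\mathbf R$ a Euclidean norm invariant under the Galois group, and write $[\gamma]$ for the image of $\gamma\in\Gamma$. We have $[\bar\lambda]=[\lambda]$, so $\mu\bar\mu=\lambda\bar\lambda$ gives $[\mu]+[\bar\mu]=2[\lambda]$. The vectors $[\mu]$, $[\bar\mu]$ and $[\lambda]$ have equal length. Hence $[\mu]=[\bar\mu]$, and $\bar\mu/\mu$ is a root of unity. ∎

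**Proposition 4.4.** *If $A$ does not satisfy (R), then some conjugate of $A$ has a non-recurrent sequence $\{d_1^{(n)}\}$ on $\mathbf P^k$.*

*Proof.* By Lemma 4.3, the characteristic polynomial has an irreducible factor $Q$ none of whose roots of largest modulus $r$ is essentially real. The rational subspace $\ker Q(A)$ contains a primitive integer vector. After conjugating, we may take this vector to be $v_1$.

The matrix $A$ is diagonalizable on $\ker Q(A)$. The Galois group permutes the eigencomponents of $v_1$ transitively, so they are all nonzero. Therefore $\|A^nv_1\|\ge cr^n$ with $c>0$, while $r^{-n}A^nv_1$ has Cesàro mean zero along every infinite arithmetic progression.

By (2.1), there are vertices $u_0,\dots,u_k$ of $P$ such that
$$d_n=\sum_j\langle u_j,A^nv_j\rangle$$
for infinitely many $n$. If $\{d_n\}$ is recurrent, then by Skolem–Mahler–Lech this holds along an infinite arithmetic progression. Since $\langle u_j,y\rangle\le h(y)$ for all $y$, equality must hold in each term. So along the progression $A^nv_1$ lies in the cone $\{y:h(y)=\langle u_1,y\rangle\}$.

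This closed convex cone contains no line, so there is a linear form $\eta$ with $\eta(y)\ge\|y\|$ on it. Then $\eta(r^{-n}A^nv_1)\ge c$ along the progression, which contradicts the vanishing of the mean. ∎

The use of (3.1) in the last lemma follows the treatment of signs of simple recurrences by Ouaknine and Worrell [OW].

**Lemma 4.5.** *If $A$ is diagonalizable, then $S$ is finite.*

*Proof.* A difference of two distinct members of $\mathcal F_\nu$ now has the form $E=\sum_rr^tT_r(x)$. Let $r_0$ be its rate. Applying (3.1) to $r_0^tT_{r_0}$ gives $|T_{r_0}(K^n)|^{1/n}\to1$ for $n\equiv\nu\pmod\tau$. So for large $n$ in this class, $T_{r_0}(K^n)\ne0$, and $E(K^n,t)\ne0$ for all $t\ge n$.

Thus for large $n$ we have $K^n\notin Z$. By connectedness, $D_p(K^nB^t)$ is given on $t\ge n$ by a single member of $\mathcal F_\nu$. Letting $t\to\infty$ shows that this member is $E^{K^n}$. Taking $t=n$ shows that $n\notin S$. ∎

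*Proof of Theorem 1.3.* The series $\sum E[n]z^n$ is rational, so the first assertion follows from Theorem 3.3. A recurrence with polynomial coefficients gives a linear differential equation for $F_p$ with polynomial coefficients. Such an equation has only finitely many singular points, which rules out a natural boundary. ∎

*Proof of Theorem 1.2.* The first assertion is Theorem 2.3. Let $r$ be the spectral radius of $\Lambda^pA$. By Lemma 2.1, $F_p$ has radius of convergence $1/r$.

Under (N), Lemma 4.1 shows that alternative (ii) of Theorem 3.3 holds with $\rho=r$. Under (C), alternative (ii) holds by Proposition 4.2, and $\rho=r$ because every eigenvalue of $\Lambda^pA$ has modulus $r$.

Finally, let the characteristic polynomial of $\Lambda^pA$ be a power of an irreducible polynomial. By Lemma 4.3, $\Lambda^pA$ satisfies (R) if $\lambda_1\cdots\lambda_p$ is essentially real, and it satisfies (N) otherwise. ∎

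*Proof of Theorem 1.1.* Conditions (R), (N) and (C) are invariant under conjugation. Their sufficiency, and the last assertion, follow from Theorem 1.2 with $p=1$. Their necessity is given by Propositions 4.4 and 2.4. ∎

*Proof of Theorem 1.4.* Suppose first that $E^x$ is constant on each $G_\nu\setminus Z$. Then there is an $E\in\mathcal E$ with $d_n=E[n]$ for all $n\notin S$. Under (N) this contradicts Lemma 4.1. For diagonalizable $A$ it makes $F_p$ rational, by Lemma 4.5.

So there are points $x,x'$ in one set $G_\nu\setminus Z$ with $E^x\ne E^{x'}$. By (3.1), there is $n_0\equiv\nu\pmod\tau$ such that the rational number $E^x[n_0]-E^{x'}[n_0]$ is nonzero. Let $\ell$ be a prime which does not divide its numerator, $\det A$, or any denominator occurring in $\mathcal L$. Choose a positive multiple $q$ of $\tau$ with $A^q\equiv I\pmod\ell$. Put
$$a_m=d_{n_0+qm}\bmod\ell,\qquad\theta(y)=E^{K^{n_0}y}[n_0]\bmod\ell .$$
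The function $\theta$ is defined and locally constant on an open subset of $G_0$ of full measure, and it takes at least two values. By (2.4), if $m\to\infty$ along a sequence with $K^{qm}\to y$ and $\theta(y)$ is defined, then eventually $a_m=\theta(y)$.

Suppose that $F_p\bmod\ell$ is algebraic. By Christol's theorem, $\{d_n\bmod\ell\}$ is $\ell$-automatic. Its subsequence $\{a_m\}$ along an arithmetic progression is then also $\ell$-automatic, so only finitely many of the sequences $(a_{\ell^im})_{m\ge0}$ are distinct. For these facts see [AS, Theorems 12.2.5, 6.8.1 and 6.6.2].

Thus there are $i<j$ with $a_{\ell^im}=a_{\ell^jm}$ for all $m$. Passing to limits gives $\theta(y^{\ell^i})=\theta(y^{\ell^j})$ for almost every $y$. So $\theta$ is almost everywhere invariant under the ergodic endomorphism $y\mapsto y^{\ell^{j-i}}$ of the torus $G_0$. It is therefore constant almost everywhere, a contradiction. ∎

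**Example 1: a recurrence in spite of a dominant irrational rotation.** Let
$$R=\begin{pmatrix}3&-4\\4&3\end{pmatrix},\qquad A=\begin{pmatrix}3&-4&0&0\\4&3&0&0\\5&8&8&4\\-7&-2&-3&1\end{pmatrix}.$$
The eigenvalues of $A$ are $3+4i$, $3-4i$, $5$ and $4$. So $|\lambda_1|=|\lambda_2|$, and $\lambda_1/\lambda_2=(-7+24i)/25$ is not a root of unity. With $w=(0,0,4,-3)^T$, induction gives
$$A^n=\begin{pmatrix}R^n&0\\4^nI-R^n&4^nI\end{pmatrix}+(5^n-4^n)\,w\,(1,1,1,1).$$
For $y=(y',y'')\in\mathbf R^2\times\mathbf R^2$ it follows that
$$5^{-n}A^ny=(\zeta,-\zeta)+\Big(\sum_iy_i\Big)w+o(1),$$
where $\zeta=5^{-n}R^ny'$ has the same Euclidean length as $y'$.

So for large $n$, the maximum defining $h(A^nv_j)$ is attained by the third coordinate when $j=0$, and by the fourth when $1\le j\le4$. Since $\sum v_j=0$,
$$d_1^{(n)}=(A^nv_0)_3-(A^nv_0)_4=28\,(5^n-4^n)+2\operatorname{Im}(3+4i)^n$$
for large $n$. This sequence is recurrent, so the strict inequalities in (1.1) cannot be dropped, even when the eigenvalues are distinct. The factor $x^2-6x+25$ violates (R), so by Theorem 1.1 some conjugate of $A$ has a non-recurrent degree sequence.

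**Example 2: a boundary beyond the circle of convergence.** Let $A=R\oplus(6)$, acting on $\mathbf P^3$. By (2.1), $d_1^{(n)}=6^n+O(5^n)$. So $F_1$ has radius of convergence $1/6$ and is meromorphic in $|z|<1/5$. The vector $v_1$ lies in the kernel of $A^2-6A+25I$, so the proof of Proposition 4.4 shows that $F_1$ is not rational. By Theorem 1.3, its natural boundary is the circle $|z|=1/5$.
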